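\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega^\omega}
\newcommand{\seqs}{(\omega^\omega)^{\leq\omega}}
\DeclareMathOperator{\ran}{ran}

\title{A short proof that transfinite inductions\\ produce coanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z. Vidny\'anszky proved that if $V=L$, then a transfinite induction whose
permitted choices are coanalytic and cofinal in the hyperdegrees can be carried
out so that its result is coanalytic. We give a short proof of this theorem in
its full lightface form. A diagonal argument provides a coanalytic partial
function that obeys the rule of the induction, and it only remains to check that
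this function is total. The same proof works for coanalytic, and even
$\Sigma^1_2$, sets of parameters, which answers a question of Vidny\'anszky.
\end{abstract}

\section{Introduction}

Two-point sets, MAD families and Hamel bases are usually built by transfinite
induction, and the construction gives no bound on their complexity. Miller
\cite{miller} showed that under $V=L$ all three can be coanalytic, by a coding
method that goes back to Erd\H os, Kunen and Mauldin \cite{ekm}. Chong and Yu
\cite{cy} isolated a general principle for $\Pi^1_1$ constructions and applied it
to the Turing degrees. Vidny\'anszky \cite{vid} turned Miller's method into a
theorem that can be used without any knowledge of $L$. It has since been applied
in topology \cite{mv} and in fractal geometry \cite{richter,wang}. The purpose of
this note is to give that theorem a short proof.

We need some terminology to state it. For reals $x,y$ we write $x\leq_h y$ if $x$
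is hyperarithmetic in $y$, that is, $x\in\Delta^1_1(y)$.

\begin{definition}
A set $H\subset\om$ is \emph{cofinal in the hyperdegrees} if every real is
hyperarithmetic in some element of $H$.
\end{definition}

\noindent\textit{Notation.} The space of sequences of reals of length at most
$\omega$, including the empty sequence, is $\seqs$. The length of such a sequence
$A$ is $|A|$ and the set of its terms is $\ran(A)$. Sections are written as
$S_a=\{b:(a,b)\in S\}$.

\begin{definition}[\cite{vid}]
Let $F\subset\seqs\times B\times\om$. A set $X\subset\om$ is \emph{compatible
with $F$} if one can write $B=\{p_\alpha:\alpha<\omega_1\}$ and
$X=\{x_\alpha:\alpha<\omega_1\}$ so that, for each $\alpha<\omega_1$, some
enumeration $A_\alpha\in\seqs$ of $\{x_\beta:\beta<\alpha\}$ satisfies
$x_\alpha\in F_{(A_\alpha,p_\alpha)}$.
\end{definition}

Thus $F_{(A,p)}$ is the set of permitted responses to the parameter $p$, when the
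earlier choices are listed by $A$. The following is the Main Theorem of
\cite{vid} (Theorem 3.4 there).

\begin{theorem}[Main Theorem]\label{main}
$(V=L)$ Let $t$ be a real and let $F\subset\seqs\times\om\times\om$ be
$\Pi^1_1(t)$. If $F_{(A,p)}$ is cofinal in the hyperdegrees for every
$A\in\seqs$ and $p\in\om$, then some $\Pi^1_1(t)$ set $X\subset\om$ is compatible
with $F$.
\end{theorem}

The only earlier proof that we know of is the one in \cite{vid}. It works with
the self-constructible reals, those $x$ with $x\in L_{\omega_1^x}$, and with
$\Sigma_1$ definability over $L_{\omega_1^x}$. It attaches a canonical code to
every countable ordinal, uniformizes a modification of $F$, discards the choices
whose history is incoherent, and proves that exactly one history of each
countable length remains.

We keep two ideas of that proof: the choices are made by $\Pi^1_1$
uniformization, and the data of each step are hyperarithmetic in the real chosen
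at that step. The difference is that we uniformize a relation that refers to its
own uniformizing function. The input of this function is the parameter alone, and
the history is merely an existentially quantified witness. So histories need not
be canonical, and two histories never have to be compared. Codes for ordinals,
self-constructible reals, the levels of $L$ and the uniqueness argument all
disappear. The hypothesis $V=L$ is used only through the classical $\Sigma^1_2$
well-ordering of the reals.

Two further ideas are borrowed. The self-reference comes from the diagonal
argument behind Kleene's recursion theorem. Taking a fixed point first and
proving it total afterwards is the classical pattern of effective transfinite
recursion; see \cite{kleene}. The idea of replacing Miller's coding of models by
uniformization and the coding of a witness to a $\Sigma^1_2$ statement occurs in
T\"ornquist's proof \cite{tornquist} that a $\Sigma^1_2$ MAD family yields a
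$\Pi^1_1$ one. That argument and its relatives (see \cite{fklm}) modify a
finished family, using the combinatorics of the particular object, and they do
not treat a general $F$.

Section 2 lists the four textbook theorems that we use, and Section 3 proves the
Main Theorem. In Section 4 we weaken the hypotheses on the universe and on the set
of parameters. Section 5 comments on the applications.

\section{Preliminaries}

Our reference is \cite{mos}. As in \cite{vid}, we identify $\seqs$, and finite
products of copies of $\seqs$ and $\om$, with $\om$ by means of $\Delta^1_1$
bijections. The length and the terms of a sequence are then $\Delta^1_1$
functions of it. The classes $\Pi^1_1(t)$ and $\Sigma^1_2(t)$ are closed under
$\land$, $\lor$, quantifiers over $\omega$ and substitution of $\Delta^1_1$
functions.

The relation $\leq_h$ is transitive, and a finite tuple is $\leq_h x$ exactly
when each of its coordinates is. If $H$ is cofinal in the hyperdegrees and $C$ is
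countable, then $H\setminus C$ is cofinal too. Indeed, only countably many reals
are hyperarithmetic in an element of $C$. If $u$ is not one of them and $y$ is
arbitrary, then every $x\in H$ with $(y,u)\leq_h x$ lies outside $C$.

Below, $t$ is a real and $Z$ is a finite product of copies of $\omega$ and $\om$.
A partial function $f$ from $Z$ to $\om$ \emph{uniformizes} $D\subset Z\times\om$
if its graph is contained in $D$ and $f(z)$ is defined whenever
$D_z\neq\emptyset$. The formula $f(z)=x$ includes the assertion that $f(z)$ is
defined.

\begin{theorem}[{Universal sets, \cite[3F]{mos}}]\label{univ}
There is a $\Pi^1_1(t)$ set $U\subset\omega\times Z$ such that every $\Pi^1_1(t)$
subset of $Z$ equals $U_e$ for some $e\in\omega$.
\end{theorem}

\begin{theorem}[{Novikov--Kond\^o--Addison, \cite[4E.4]{mos}}]\label{kondo}
Every $\Pi^1_1(t)$ subset of $Z\times\om$ is uniformized by a partial function
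with $\Pi^1_1(t)$ graph.
\end{theorem}

\begin{theorem}[{Kleene, \cite[4D.3]{mos}}]\label{hyp}
If $R\subset Z\times\om\times\om$ is $\Pi^1_1(t)$, then so is
$\{(z,x):(\exists y\leq_h x)\,(z,x,y)\in R\}$. In particular, $\leq_h$ is a
$\Pi^1_1$ relation.
\end{theorem}

\begin{theorem}[{G\"odel--Addison, \cite[5A and 8F]{mos}}]\label{good}
$(V=L)$ The canonical ordering $<_L$ of $\om$ is a $\Sigma^1_2$ well-ordering of
type $\omega_1$. If $R\subset Z\times\om$ is $\Sigma^1_2$, then so is
$\{(z,p):(\forall q<_L p)\,(z,q)\in R\}$.
\end{theorem}

\section{The main theorem}

We begin with the diagonal argument. It does not use $V=L$.

\begin{lemma}\label{fix}
For every real $t$ there are partial functions $f_e$ $(e\in\omega)$ from $\om$ to
$\om$ such that
\begin{enumerate}
\item the set $\{(e,p,x):f_e(p)=x\}$ is $\Pi^1_1(t)$;
\item for every $\Pi^1_1(t)$ set $Q\subset\omega\times\om\times\om$ there is an
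$e$ such that $f_e$ uniformizes $Q_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ from Theorem \ref{univ} for $Z=\omega\times\om\times\om$, and let
\[D=\{(e,p,x):(e,e,p,x)\in U\}.\]
By Theorem \ref{kondo}, $D$ is uniformized by a partial function
$(e,p)\mapsto f_e(p)$ with $\Pi^1_1(t)$ graph. So $f_e$ uniformizes $D_e$ for
every $e$. Given $Q$, choose $e$ with $Q=U_e$. Then $Q_e=D_e$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A sequence $P\in\seqs$ enumerates $\{q:q<_L p\}$ without repetition if and only
if it is injective and
\[(\forall n<|P|)(P(n)<_L p)\ \land\ (\forall q<_L p)(q\in\ran(P)).\]
By Theorem \ref{good} this is a $\Sigma^1_2$ property of $(p,P)$. Write it as
$(\exists w)\,(p,P,w)\in W$, where $W$ is $\Pi^1_1$.

Take the functions $f_e$ from Lemma \ref{fix}. Put $(e,p,x)\in Q$ if and only if
$p\leq_h x$ and there is a triple $(A,P,w)\leq_h x$ such that
\begin{enumerate}
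\item[(a)] $(p,P,w)\in W$;
\item[(b)] $|A|=|P|$, and $f_e(P(n))=A(n)$ for all $n<|P|$;
\item[(c)] $x\in F_{(A,p)}\setminus\ran(A)$.
\end{enumerate}
Each of the three clauses is $\Pi^1_1(t)$ in all its variables, so $Q$ is
$\Pi^1_1(t)$ by Theorem \ref{hyp}. Fix an $e$ such that $f=f_e$ uniformizes
$Q_e$, and let $X=\ran(f)$.

\medskip
\noindent\emph{The function $f$ is total.} We use induction along $<_L$. Suppose
that $f(q)$ is defined for all $q<_L p$. There are only countably many such $q$,
so some $P$ and $w$ satisfy (a). Then $A=f\circ P$ satisfies (b). The set
$F_{(A,p)}\setminus\ran(A)$ is cofinal in the hyperdegrees, so it contains an $x$
with $(p,A,P,w)\leq_h x$. Now $(p,x)\in Q_e$. Since $f$ uniformizes $Q_e$, it
follows that $f(p)$ is defined, although it need not equal this $x$.

\medskip
\noindent\emph{The set $X$ is $\Pi^1_1(t)$.} For every $p$ we have
$(p,f(p))\in Q_e$, and hence $p\leq_h f(p)$. Therefore
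\[x\in X\iff(\exists p\leq_h x)(f(p)=x),\]
and Theorem \ref{hyp} applies.

\medskip
\noindent\emph{The set $X$ is compatible with $F$.} Let
$(p_\alpha)_{\alpha<\omega_1}$ list $\om$ in $<_L$-increasing order, and put
$x_\alpha=f(p_\alpha)$. Then $X=\{x_\alpha:\alpha<\omega_1\}$. Let
$(A_\alpha,P_\alpha,w_\alpha)$ be any witness to $(e,p_\alpha,x_\alpha)\in Q$.
By (a), $P_\alpha$ enumerates $\{p_\beta:\beta<\alpha\}$. By (b),
$A_\alpha=f\circ P_\alpha$ enumerates $\{x_\beta:\beta<\alpha\}$. By (c),
$x_\alpha\in F_{(A_\alpha,p_\alpha)}$. Clause (c) also shows that $f$ is
injective, so none of these enumerations has repetitions.
\end{proof}

\section{Generalizations and remarks}

The proof used only the following property of the parameter set $B=\om$.
\begin{enumerate}
\item[$(*)$] There is a well-ordering $\prec$ of $B$ of type $\omega_1$ such that
the relation ``$p\in B$ and $P$ enumerates $\{q\in B:q\prec p\}$ without
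repetition'' is $\Sigma^1_2(t)$.
\end{enumerate}
Indeed, given $(*)$, write this relation as the projection of a $\Pi^1_1(t)$ set
$W$ and define $Q$, $f$ and $X$ as before. Clause (a) confines the domain of $f$
to $B$, and induction along $\prec$ shows that the domain is all of $B$. The other
two steps are unchanged. This yields a more general theorem.

\begin{theorem}\label{general}
Suppose that $\om\subset L[t]$. Let $B\subset\om$ be an uncountable
$\Sigma^1_2(t)$ set, and let $F\subset\seqs\times\om\times\om$ be $\Pi^1_1(t)$.
If $F_{(A,p)}$ is cofinal in the hyperdegrees for every $A\in\seqs$ and $p\in B$,
then some $\Pi^1_1(t)$ set is compatible with $F\cap(\seqs\times B\times\om)$.
\end{theorem}

\begin{proof}
We verify $(*)$. By the standard relativization of Theorem \ref{good}, the
assumption $\om\subset L[t]$ gives a $\Sigma^1_2(t)$ well-ordering $<$ of $\om$
of type $\omega_1$ such that $\Sigma^1_2(t)$ is closed under the quantifier
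$\forall q<p$.

By Theorem \ref{kondo} there is a $\Pi^1_1(t)$ set $C\subset\om\times\om$ that
the first projection $\pi$ maps bijectively onto $B$. Regard $C$ as a set of
reals. It is uncountable, so $<$ orders it in type $\omega_1$. Let $\prec$ be the
image of this ordering under $\pi$. The relation in $(*)$ holds of $(p,P)$ if and
only if there are $c\in C$ and an injective $S\in\seqs$ such that $p=\pi(c)$,
$P=\pi\circ S$ and
\[(\forall n<|S|)(S(n)\in C\land S(n)<c)\ \land\
(\forall d<c)(d\notin C\lor d\in\ran(S)).\]
This condition is $\Sigma^1_2(t)$.
\end{proof}

In \cite[Section 5.2]{vid} it is asked whether the boldface version of the Main
Theorem for Turing degrees, \cite[Theorem 1.3]{vid}, holds for a coanalytic set
of parameters, and whether it holds if one assumes only that every real is
constructible. Theorem \ref{general} answers both questions positively. To see
this, transfer the parameters to $\om$ by a Borel isomorphism of the ambient
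Polish space, and recall that $x\leq_T y$ implies $x\leq_h y$. The second answer
can also be obtained by applying the Main Theorem inside $L$, which in that case
has the same reals and the same $\omega_1$ as the universe.

\begin{remark}
If the sections of $F$ are cofinal in the Turing degrees, one can replace
$\leq_h$ by $\leq_T$ throughout Section 3. The quantifier $\exists y\leq_T x$
amounts to a number quantifier over oracle machines, so Theorem \ref{hyp} is then
not needed.
\end{remark}

\section{Applications}

In \cite{vid} the coanalytic MAD family, two-point set and Hamel basis are
deduced from the statement of the Main Theorem, and those deductions need no
change. The remaining application there is an uncountable coanalytic subset of
the plane that meets each $C^1$ curve in a countable set. It rests on the last
theorem of \cite[Section 4]{vid}, whose proof returns to the models
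$L_{\omega_1^x}$. Our argument gives that theorem directly.

\begin{theorem}[\cite{vid}]
$(V=L)$ Let $G\subset\om\times\om$ be $\Delta^1_1(t)$. Suppose that
$\om\setminus\bigcup_{q\in C}G_q$ is cofinal in the hyperdegrees whenever $C$ is
countable. Then there is an uncountable $\Pi^1_1(t)$ set $X$ such that
$X\cap G_q$ is countable for every $q$.
\end{theorem}

\begin{proof}
In the proof of the Main Theorem, replace clause (c) by
\[x\notin\ran(A)\ \land\ (\forall n<|P|)(x\notin G_{P(n)}).\]
This clause is $\Pi^1_1(t)$, and for fixed $A$ and $P$ the reals $x$ satisfying
it are cofinal in the hyperdegrees. As before, $f$ is total and injective and
$X=\ran(f)$ is $\Pi^1_1(t)$. If $q<_L p$, then $f(p)\notin G_q$. Hence
$X\cap G_q$ is contained in the countable set $\{f(p):p\leq_L q\}$.
\end{proof}

\end{document}
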